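\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Mk{\Bbbk}
\def\bul{_\bullet}
\def\bA{\mathbf A} \def\bR{\mathbf R} \def\fB{\mathbf b}
\def\kA{\mathcal A} \def\kO{\mathcal O} \def\kP{\mathcal P}
\def\kI{\mathcal I} \def\kZ{\mathcal Z}
\def\pam{\operatorname{par}}
\def\rad{\operatorname{rad}}
\def\im{\operatorname{Im}}
\def\setsuch#1#2{\left\{\,#1\mid #2\,\right\}}

\begin{document}
\title{Semi-continuity for derived categories via commuting pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Drozd's theorem that parameter numbers of minimal complexes are upper
semi-continuous in flat families of algebras. Up to a constant, the parameter number is the dimension of
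the affine cone of pairs consisting of a differential and an endomorphism commuting with it. These cones form
a closed family, so the theorem follows from the semi-continuity of fibre dimension at the vertex.
The proof works in every characteristic.
\end{abstract}
\maketitle

A degeneration of a wild algebra is wild \cite{ge}, because the number of parameters on which modules
depend cannot drop under specialization (see also \cite{dg}). Drozd \cite[Theorem 3.1]{d1} stated
the corresponding semi-continuity theorem for complexes of projective modules. His argument, like the
later account in \cite{d2}, uses the method of \cite{kn,dg} and is based on almost universal families over projective
varieties. Since the radical may jump in a family of algebras, he introduces parameter numbers relative to an ideal,
spreads out the radical of the generic fibre, and proceeds by noetherian induction. At each step he
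stratifies a closed subset of a projective bundle by the dimensions of orbits of a group scheme.

Here we replace these constructions by two observations. First, the parameter number is the dimension of a
single cone, minus a constant (Proposition \ref{11}). Second, although the radicals of the fibres need not form a
subbundle, their union is closed, and closedness is all that a family of cones requires. The proof uses no result of
\cite{d1}, only the standard theorems on images and fibres of morphisms.

The tools themselves are known. Counting parameters by means of pairs is familiar from Kac's theorem
\cite[\S6]{cb} and from the relation between modality and commuting varieties
\cite[Section 2]{gr}, \cite[Lemma 2.1]{gg}. For parameter numbers of varieties mapping to a variety with a group action, compare
\cite[Appendix A]{gn}. Reading off the dimension of a cone at its vertex is a device found in \cite[\S3]{cb}.
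Our contribution is to combine these tools with equations for the radical that hold in all fibres at once.

\section{Families of complexes}
\label{s1}

We work over an algebraically closed field $\Mk$. Varieties may be reducible, points are closed points, and
$\dim\emptyset=-\infty$. We use the following facts about a morphism of varieties $\alpha:U\to V$; see
\cite[Exercises II.3.19, II.3.22]{ha} and \cite[Th\'eor\`eme 13.1.3]{ega}.
\begin{enumerate}
\item[(F1)] The image of a constructible set is constructible.
\item[(F2)] Let $T\subseteq V$ be constructible and $e\ge0$. If all fibres over $T$ have dimension at most $e$, then
$\dim\alpha^{-1}(T)\le\dim T+e$. Equality holds if they all have dimension $e$.
\item[(F3)] The function $u\mapsto\dim_u\alpha^{-1}(\alpha(u))$ is upper semi-continuous on $U$. Here $\dim_u$ denotes the
largest dimension of an irreducible component through $u$.
\end{enumerate}

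Let $\bA$ be a finite dimensional $\Mk$-algebra with radical $\bR$; modules are right modules. Fix a sequence
$\fB=(b_n,\dots,b_m)$ of non-negative integers. We recall the definitions of \cite[Section 2]{d1}.
A \emph{family of minimal complexes} of rank $\fB$ over a variety $Y$ is a complex
$$
 \kP\bul:\quad \kP_n\xrightarrow{\,d_n\,}\kP_{n-1}\longrightarrow\dots\longrightarrow\kP_m
$$
of flat coherent $\kO_Y\otimes\bA$-modules with $\im d_k\subseteq\kP_{k-1}\bR$ and $\kP_k(y)\simeq\bA^{b_k}$
for all $k$ and all $y\in Y$. Put
$$
 \kI(y)=\setsuch{y'\in Y}{\kP\bul(y')\simeq\kP\bul(y)},\qquad
 Y_i=\setsuch{y\in Y}{\dim\kI(y)\le i}.
$$
The \emph{parameter number} of the family is $\pam(\kP\bul)=\max_{i\ge0}(\dim Y_i-i)$, and
$\pam(\fB,\bA)$ is the maximum of these numbers over all families of rank $\fB$.

Write the endomorphisms of $\bigoplus_k\bA^{b_k}$ as block matrices with entries in $\bA$. Let $E$ be the algebra of
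those that preserve every summand. Let $H$ be the space of those that map $\bA^{b_k}$ to $\bA^{b_{k-1}}$ for $k>m$ and
vanish on $\bA^{b_m}$. Set
\begin{align*}
 C&=\setsuch{d\in H}{d^2=0\text{ and all entries of $d$ lie in }\bR},\\
 Z(\bA)&=\setsuch{(d,f)\in C\times E}{fd=df}.
\end{align*}
Thus $C$ is the variety of minimal complexes with terms $\bA^{b_k}$. Their isomorphism classes are the orbits of the
group $G=E^\times$, acting by conjugation.

For $d\in C$ let $E_d=\setsuch{f\in E}{fd=df}$. The sets $C_e=\setsuch{d\in C}{\dim E_d=e}$ are $G$-stable, and they are locally closed,
being given by the rank of the linear map $f\mapsto fd-df$. They form a finite partition of $C$, so (F2) gives
\begin{equation}\label{e11}
 \dim Z(\bA)=\max_e\,(\dim C_e+e).
\end{equation}
The group $G$ is open in $E$, and the stabilizer $G\cap E_d$ of $d$ is open in $E_d$; both are non-empty. Hence $\dim G=\dim E$, and
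a point of $C_e$ has a stabilizer of dimension $e$ and an orbit of dimension $\dim E-e$.

Every family is locally given by a morphism to $C$. Indeed, an $\bA$-basis of $\kP_k(y)$ lifts to a
homomorphism $\kO_U\otimes\bA^{b_k}\to\kP_k|_U$ on a neighbourhood $U$ of $y$. It is invertible at $y$, hence near $y$, since both sheaves are
locally free over $\kO_U$. So $Y$ has a finite open covering by sets $U$ with morphisms $\phi_U:U\to C$
such that $\kP\bul(y)$ is isomorphic to the complex $\phi_U(y)$.

This also shows that the dimensions in the definition make sense. On $U\times U'$ the relation $\kP\bul(y)\simeq\kP\bul(y')$ is the projection of
the closed subset $g\phi_U(y)=\phi_{U'}(y')g$ of $U\times U'\times G$, so it is constructible. Applying (F3) and (F1) to the
first projection on each of its locally closed pieces, we see that every $Y_i$ is constructible.

\begin{prop}\label{11}
 $\pam(\fB,\bA)=\dim Z(\bA)-\dim E$.
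\end{prop}
\begin{proof}
Choose $e$ attaining the maximum in \eqref{e11}, and let $Y$ be an irreducible component of $C_e$ of largest dimension.
The inclusion $Y\subseteq C$ defines a family with terms $\kO_Y\otimes\bA^{b_k}$. Each $\kI(y)$ lies in an orbit
of dimension $i=\dim E-e$, so $Y_i=Y$ and
$$
 \pam(\fB,\bA)\ge\dim C_e-i=\dim Z(\bA)-\dim E.
$$

Conversely, take any family over a variety $Y$ and any $i$ with $Y_i\ne\emptyset$. The finitely many constructible sets
$Y_i\cap\phi_U^{-1}(C_e)$ cover $Y_i$, so one of them contains a locally closed subset $S$ with $\dim S=\dim Y_i$. Consider
$$
 \mu:G\times S\longrightarrow C_e,\qquad (g,s)\longmapsto g\phi_U(s)g^{-1}.
$$
Project a non-empty fibre of $\mu$ to $S$. The image lies in a single set $\kI(s)$ with $s\in Y_i$, so it has dimension at most $i$.
The non-empty fibres of this projection are cosets of stabilizers, so they have dimension $e$. By (F2), all fibres of $\mu$ have dimension at most $i+e$.
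Using (F2) again, and then \eqref{e11}, we get
$$
 \dim E+\dim Y_i=\dim(G\times S)\le\dim C_e+e+i\le\dim Z(\bA)+i.
$$
Thus $\dim Y_i-i\le\dim Z(\bA)-\dim E$.
\end{proof}

\section{Families of algebras}
\label{s2}

By a \emph{family of algebras} over a variety $X$ we mean, as in \cite{d1}, a sheaf $\kA$ of $\kO_X$-algebras that is
locally free of finite rank as an $\kO_X$-module. We can now prove \cite[Theorem 3.1]{d1}.

\begin{theorem}\label{21}
For every family of algebras $\kA$ over $X$, every sequence $\fB$ and every integer $j$, the set
$\setsuch{x\in X}{\pam(\fB,\kA(x))\ge j}$ is closed in $X$.
\end{theorem}
\begin{proof}
The assertion is local, so we may suppose that $\kA=\kO_X\otimes V$ as an $\kO_X$-module, where $r=\dim V>0$.
Then $\kA(x)$ is the space $V$ with a multiplication whose structure constants are regular functions of $x$.
The vector spaces $E$ and $H$ consist of block matrices with entries in $V$ and do not depend on $x$.
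By Proposition \ref{11}, it suffices to show that $\dim Z(\kA(x))$ is upper semi-continuous.

In any algebra $\bA$ of dimension $r$,
\begin{equation}\label{e21}
 a\in\rad\bA\quad\Longleftrightarrow\quad (ac)^r=0\ \text{ for all }c\in\bA.
\end{equation}
Indeed, $(\rad\bA)^r=0$; conversely, if every $ac$ is nilpotent, then every $1-ac$ is invertible.
Hence $Z(\kA(x))$ is the fibre over $x$ of the set $\kZ$ of triples $(x,d,f)\in X\times H\times E$ satisfying
$$
 d^2=0,\qquad fd=df,\qquad (d_{pq}\,c)^r=0\ \text{ for all entries $d_{pq}$ of $d$ and all }c\in V,
$$
with products taken in $\kA(x)$. For each fixed $c$ these equations are homogeneous of positive degree in $(d,f)$, with
coefficients regular on $X$. So $\kZ$ is closed and its fibres are cones containing $0$.

An irreducible component of such a cone is closed and is stable under the connected group $\Mk^\times$, so it contains $0$.
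Therefore $\dim Z(\kA(x))=\dim_0Z(\kA(x))$. The right-hand side is the function of (F3) for the projection $\kZ\to X$, composed with the
section $x\mapsto(x,0,0)$. It is thus upper semi-continuous.
\end{proof}

\begin{rmk}\label{22}
The argument in \cite{d1} assumes that the radical of the generic fibre specializes to $\rad\kA(x)$ for all $x$ in a dense open set.
In characteristic $p$ this can fail. The family $\Mk[t,u]/(u^p-t)$ over the $t$-line has a field as its generic fibre, while every
closed fibre is isomorphic to $\Mk[v]/(v^p)$. The difficulty does not arise above, since \eqref{e21} describes the radical of each fibre directly.
\end{rmk}

\section{Derived tame and wild algebras}
\label{s3}

For completeness we recall how Drozd applies the theorem; nothing in this section is new or is needed above.
We use the terms \emph{derived tame} and \emph{derived wild} in the sense of \cite[Definition 4.1]{d1}, and write $|\fB|=\sum_kb_k$.
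Every finite dimensional algebra is of one of these two types \cite[Theorem 1.3]{bd}. By \cite[Proposition 4.2]{d1}, a derived tame algebra
satisfies $\pam(\fB,\bA)\le|\fB|\dim\bA$ for all $\fB$, whereas a derived wild one has a sequence $\fB$ with
$\pam(c\fB,\bA)\ge c^2$ for all positive integers $c$. So $\bA$ is derived wild if and only if $\pam(\fB,\bA)>|\fB|\dim\bA$ for some $\fB$.

\begin{corol}[\cite{d1,bd}]\label{31}
In a family of algebras $\kA$ over $X$, the points with a derived wild fibre form a countable union of closed sets.
If the fibres over a dense subset of $X$ are isomorphic to one derived wild algebra, then every fibre is derived wild.
\end{corol}
\begin{proof}
The points in question form the union of the sets
$$
 W_\fB=\setsuch{x\in X}{\pam(\fB,\kA(x))>|\fB|\dim\kA(x)}.
$$
These are closed by Theorem \ref{21}, because $\dim\kA(x)$ is locally constant. Under the second hypothesis some $W_\fB$ contains a dense
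subset, so it equals $X$.
\end{proof}

\end{document}
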